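# Slow entanglement growth survives interactions: Rainbow quenches in the strongly anisotropic XXZ chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** After a quench from the $n$-rainbow state, the entanglement entropy of the XX chain grows at a rate that vanishes for large $n$. Recent simulations suggest that interactions remove this suppression, so that in the XXZ chain the rate tends to the finite value $\kappa_\infty$ at which thermodynamic entropy crosses the cut. We prove that this fails at infinite anisotropy, where the chain is still interacting. The entropy grows at the rate $\kappa_\infty$ only until $t\simeq 2n/3$. It then oscillates around a plateau, following a scaling function that we obtain exactly. At long times its growth rate is of order $\ln n/n$, with matching upper and lower bounds. When the rainbow state is joined to an infinite-temperature state, the rate tends to half of the conjectured value. At finite anisotropy $\Delta$, all these results hold up to an error $O(1+t^3/\Delta)$.

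## I. INTRODUCTION

Entanglement growth after a quantum quench in an integrable system is usually explained by the ballistic motion of entangled pairs of quasiparticles [1]. Weighting each pair with its Yang-Yang entropy makes this picture quantitative, also in the presence of interactions [2]. The pair structure is a property of integrable initial states [3]. For such states the picture is supported by calculations in free chains [4] and in Rule 54 [5], by space-time duality [6], and by form-factor resummations [7].

Much less is known for other initial states. In free systems they can produce entangled multiplets, which modify the growth rate [8]. Long-range initial entanglement has been studied for a single rainbow in a free chain [9], and for crosscap states, which are integrable [10].

Sabadini and Alba [11] recently considered the $n$-rainbow states. These are periodic arrays of $n$ nested Bell pairs, and they are not integrable for $n>1$. In the XX chain they observed that entangled quasiparticles have almost equal velocities, and they fitted the growth rate to $(A+B\ln n)/n$. In the XXZ chain their simulations, for $n\le5$ and $t\lesssim10$, agree instead with the pair formula. They proposed that the rate tends to a positive constant $\kappa_\infty$ as $n\to\infty$, with $\kappa_\infty\to0.3580$ for $\Delta\to\infty$. They noted that a long transient could not be excluded.

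Here we settle this question for $\Delta\to\infty$, where the dynamics is that of the interacting folded XXZ chain [12,13]. Let $S(t)$ be the half-chain entropy. We prove that there are positive constants $c,C,n_0$ such that, for all $n\ge n_0$,

$$
S(t)\le C\Big(n+t\,\frac{\ln n}{n}\Big)\qquad (t\ge0),\tag{1}
$$

$$
c\,\frac{\ln n}{n}\le\frac{S(t)}{t}\le C\,\frac{\ln n}{n}\qquad (t\ge n^2).\tag{2}
$$

Thus the growth is linear, but its rate vanishes for large $n$ with the law found numerically in the free chain.

We also determine how the pair formula breaks down. Uniformly in $t\ge 0$,

$$
S(t)=n\,\mathcal F(t/n)+O\Big((t+n)\sqrt{\ln n/n}\Big),\tag{3}
$$

$$
\mathcal F(\tau)=\frac{h(1/4)}{3}\Big[1-\frac{8}{\pi^2}\sum_{p=1,3,5,\dots}\frac{J_0(3\pi p\tau/2)}{p^2}\Big].\tag{4}
$$

Here $h(\nu)=-\nu\ln\nu-(1-\nu)\ln(1-\nu)$, and $J_0$ is the Bessel function. For $\tau\le2/3$ one has exactly $\mathcal F(\tau)=\kappa_\infty\tau$, with $\kappa_\infty=\frac2\pi h(\frac14)=0.3580\ldots$ At larger $\tau$ the function oscillates and tends to a constant.

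Next, we replace the right half of the chain by the infinite-temperature state. The entropy of the left half becomes

$$
S^{\rm bip}(t)=\frac{\kappa_\infty}{2}\,t+\frac n2\,\mathcal F(t/n)+O\Big((t+n)\sqrt{\ln n/n}\Big),\tag{5}
$$

whereas the conjecture of Ref. [11] gives the slope $\kappa_\infty$. Finally, in both protocols the entropy $S_\Delta$ at anisotropy $\Delta\ge1$ obeys

$$
|S_\Delta(t)-S_{\Delta=\infty}(t)|\le C\,(1+t^3/\Delta).\tag{6}
$$

The limit $t\to\infty$ at fixed finite $\Delta$ is not covered by these results.

We use the known description of the folded chain by free fermions and a frozen pattern [12–14]. In these variables the rainbow state is not Gaussian, and the positions of the cells and of the cut all fluctuate. Our main observation is that the state is a sum of Gaussian states with only polynomially many terms per cell, and that in each term the entangled partners move together. Interactions can therefore add only $O(\ln n)$ entropy per cell.

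Sections II and III introduce the setting and the pair formula, and Sec. IV reviews the fermionic description. Section V contains the Gaussian decomposition. We derive Eqs. (1)–(4) in Sec. VI, Eq. (5) in Sec. VII, and Eq. (6) in Sec. VIII. The appendices prove the technical estimates.

## II. FOLDED XXZ CHAIN AND RAINBOW STATES

### A. The model

The XXZ Hamiltonian is

$$
H_\Delta=\sum_x\Big[\tfrac12\big(S_x^+S_{x+1}^-+S_x^-S_{x+1}^+\big)+\Delta S^z_xS^z_{x+1}\Big].
$$

For $\Delta\to\infty$, only the exchanges that conserve the number of domain walls survive (see Sec. VIII). This gives the folded Hamiltonian

$$
H_\infty=\sum_x\frac{1+\sigma^z_{x-1}\sigma^z_{x+2}}{4}\,\big(S_x^+S_{x+1}^-+S_x^-S_{x+1}^+\big).
$$

We cut the chain into $\mathbb A=\{x\le0\}$ and $\mathbb B=\{x\ge1\}$. Throughout, $c$, $C$ and the constants in $O(\cdot)$ are independent of $n$, $t$ and $\Delta$.

### B. Initial states

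A rainbow cell with $n_j$ arcs has $2n_j$ sites. Its sites $i$ and $2n_j+1-i$ are in the state $(|{\uparrow\downarrow}\rangle+|{\downarrow\uparrow}\rangle)/\sqrt2$. We consider products $\Psi$ of such cells, with $n_j\ge n$ and with a cell boundary at the cut. The $n$-rainbow state has $n_j=n$ for all $j$. We denote by $d(x)$ the distance from $x$ to the nearest cell boundary, which counts the arcs above $x$.

By locality (Appendix A), up to an error $O(1)$ in the entropy we may use an open chain of $L\le C(t+n)$ sites made of whole cells. We take both halves longer than $K_0(t+n)$, with $K_0$ a large constant. We define

$$
\Lambda=L\,\frac{\ln n}{n},\qquad \delta=K\sqrt{L\Lambda}.
$$

The large constant $K$ is fixed below, and $n_0$ is chosen afterwards. Since $\ln x/x$ decreases for $x\ge e$,

$$
\ln L\le\sum_j\ln(2n_j)\le\Lambda.\tag{7}
$$

We view a bipartite state $\psi$ as a matrix, with operator, Hilbert-Schmidt and trace norms $\|\psi\|$, $\|\psi\|_2$ and $\|\psi\|_1$. Two unit vectors at distance $\epsilon$, with Schmidt ranks at most $R$, satisfy [15]

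$$
|S-S'|\le C(\epsilon\ln R+\sqrt\epsilon).\tag{8}
$$

Moreover, the von Neumann entropy lies between the Rényi entropies of index $\infty$ and $1/2$. Hence, for any matrix $\psi'$ with $\|\psi-\psi'\|_2\le C/L$,

$$
-2\ln\|\psi'\|-C\le S(\psi)\le2\ln\|\psi'\|_1+C.\tag{9}
$$

Unlike the entropy, these norms obey the triangle inequality.

## III. THE PAIR FORMULA

If the quench produces pairs with opposite rapidities, the growth rate is [2]

$$
\kappa_{\rm pair}=\sum_m\int d\lambda\,|v_m(\lambda)|\,s_m^{YY}(\lambda).
$$

Here $v_m$ and $s^{YY}_m$ are the dressed velocity and the Yang-Yang entropy density of the $m$-strings in the stationary state. Reference [11] finds that this state approaches infinite temperature as $n\to\infty$, which defines the limit $\kappa_\infty$ of $\kappa_{\rm pair}$. We use this prediction only for comparison. Our derivation assumes neither the string hypothesis nor hydrodynamics.

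## IV. FREE FERMIONS AND THE FROZEN PATTERN

### A. The mapping

Set $b_x=1$ if the spins at $x-1$ and $x$ differ, and $b_x=0$ otherwise. A fictitious up spin is placed to the left of the chain. This change of basis consists of unitaries on the two halves and one two-qubit gate across the cut. It changes the entropy by at most $2\ln2$, so we work with the word $b$ from now on.

The Hamiltonian $H_\infty$ performs the moves $011\leftrightarrow110$ with amplitude $1/2$. Write

$$
b=1^{r_0}\,0\,1^{r_1}\,0\cdots0\,1^{r_m},\qquad r_i=2p_i+\sigma_i,\quad\sigma_i\in\{0,1\}.
$$

The word is encoded by a fermion configuration $f$ and a pattern $\sigma$,

$$
f(b)=\bullet^{p_0}\circ\bullet^{p_1}\circ\cdots\circ\bullet^{p_m},\qquad\sigma(b)=(\sigma_0,\dots,\sigma_m).
$$

A move exchanges a particle $\bullet$ with a neighbouring hole $\circ$ and leaves $\sigma$ unchanged. Thus $f$ evolves as an open free-fermion chain, with dispersion $\cos k$ and velocity $v(k)=-\sin k$ [12–14]. With $P=\sum_ip_i$, the lengths are

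$$
|b|=2P+m+\sum_i\sigma_i,\qquad |f|=P+m\ge\frac{|b|-1}{2}.\tag{10}
$$

In particular, cell $j$ occupies at least $n_j$ fermion sites. The interaction resides in the fact that the physical position of a fermion depends on everything to its left.

### B. The cut

Let $b=b_{\mathbb A}b_{\mathbb B}$. Let $a$ be the last entry of $\sigma(b_{\mathbb A})$ and $a'$ the first entry of $\sigma(b_{\mathbb B})$. Then

$$
f(b)=f(b_{\mathbb A})\bullet^{aa'}f(b_{\mathbb B}),\tag{11}
$$

and $\sigma(b)$ is the concatenation of the two patterns, with $a,a'$ merged into $a+a'\bmod2$.

Let $y=|f(b_{\mathbb A})|$, and let $z$ be the number of zeros in $b_{\mathbb A}$. We call $(y,z,a,a')$ the *sector* of $b$. There are $O(L^2)$ sectors.

Take a fermion state $\Phi$ and a pattern state $\xi$, each on a chain of fixed length. Let $\Phi^{[y]}$ and $\xi^{[z]}$ be their coefficient matrices for cuts after $y$ and $z$ sites. By Eqs. (10) and (11), the amplitudes of $\Phi\otimes\xi$ on the words of one sector form the matrix

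$$
\mathcal M=\big(\Pi_1\Phi^{[y]}\Pi_2\big)\otimes\big(\Pi_3\,\xi^{[z]}\Pi_4\big),\tag{12}
$$

up to relabelling and adding zero rows and columns. The projectors $\Pi_{1,2}$ fix the particle numbers, and $\Pi_2$ also fills site $y+1$ if $aa'=1$. The projectors $\Pi_{3,4}$ fix the weights of the two pieces of the pattern and the merged entry. None of our three norms increases under these projections.

## V. GAUSSIAN DECOMPOSITION OF THE RAINBOW STATES

### A. A single cell

In the variables $b$ the state $\Psi$ is again a product over cells. Cell $j$ is in the state

$$
2^{-n_j/2}\sum_{\beta\in\{0,1\}}\ \sum_{u\in\{0,1\}^{n_j-1}}|\beta\,u\,1\,\tilde u\rangle,
$$

where the tilde denotes reversal.

Let $r,r'$ be the lengths of the first and last runs of ones in $u$. Let $m$ be the number of zeros of $u$, and $P$ the number of particles in its inner runs. For $m=0$ we set $r=n_j-1$ and $r'=0$. We call $(\beta,r,r',m,P)$ the *type* of the cell. There are at most $2n_j^4$ types.

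For $m\le1$ the type fixes the word. For $m\ge2$ the inner runs are described by two independent objects:

- a fermion word $g$ of length $\ell=m-2+P$, with $P$ particles;
- a binary word $\tau$ of length $m-1$ and weight $\Sigma=n_j-1-r-r'-m-2P$.

The second half of the cell contains $\tilde g$ and $\tilde\tau$.

Now fix the list $\alpha$ of the types of all cells. Then $g_j$ occupies a fixed interval $I_j$ of the fermion chain, and $\tilde g_j$ occupies its mirror image. We write $i^\sharp$ for the mirror image of site $i$. The remaining, *unpaired*, sites have fixed occupations, and their number is

$$
N_0\le\sum_j(r_j+r_j'+5).\tag{13}
$$

The component $\Psi_\alpha$ of $\Psi$ is therefore a fermion state times a normalized pattern state $\xi_\alpha$, and $\xi_\alpha$ is a product over cells.

Consider the Gaussian states

$$
\Phi_{\alpha\theta}=\prod_{i\in E}c_i^\dagger\ \prod_j\prod_{i\in I_j}\Big(\frac{\sqrt3}{2}+\frac{e^{i\theta_j}}{2}\,c_i^\dagger c^\dagger_{i^\sharp}\Big)|0\rangle,\tag{14}
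$$

where $E$ is the set of occupied unpaired sites. Averaging $e^{-iP_j\theta_j}\Phi_{\alpha\theta}$ over the $n_j$ values $\theta_j\in2\pi\mathbb Z/n_j$ selects $P_j$ pairs in cell $j$. This produces the uniform superposition of the words $g_j$. Indeed, the pairs are nested, so the fermionic sign depends only on $\alpha$.

For one cell, the squared norm of the selected component and the probability of the type are

$$
q=\binom{\ell}{P}\Big(\frac14\Big)^{P}\Big(\frac34\Big)^{m-2},\qquad 
\pi_{\rm type}=2^{-n_j}\binom{\ell}{P}\binom{m-1}{\Sigma}.
$$

Using $2^{-\Sigma}\binom{m-1}{\Sigma}\le(3/2)^{m-1}$, we find

$$
\frac{\pi_{\rm type}}{q}\le2^{-1-m}\Big(\frac43\Big)^{m-2}\Big(\frac32\Big)^{m-1}=\frac3{16}.
$$

We obtain the exact decomposition

$$
\Psi=\sum_{\alpha,\theta}c_{\alpha\theta}\,\Phi_{\alpha\theta}\otimes\xi_\alpha,\qquad|c_{\alpha\theta}|\le1.\tag{15}
$$

By Eq. (7) it has at most $\prod_j2n_j^5\le e^{5\Lambda}$ terms. Components that do not correspond to words of length $L$ cancel in the sum at all times, so they can be dropped term by term.

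### B. The evolved state

We evolve each $\Phi_{\alpha\theta}$ freely and split the result into sectors. Appendix B shows that discarding atypical lists $\alpha$ and atypical sectors changes the evolved state $\psi$ by $O(1/L)$ in norm. What remains is

$$
\psi'=\sum c_{\alpha\theta}\,\mathcal M,\tag{16}
$$

a sum of at most $e^{C\Lambda}$ matrices of the form (12). Each has the following properties.

**(a)** The number of unpaired sites is $N_0\le C\Lambda$.

**(b)** A cell boundary or cell centre at physical position $x$ has fermion position $y+\frac23x+O(\delta)$.

**(c)** The point $z$ is within $O(\delta)$ of a point at which $\xi_\alpha$ factorizes.

Each pair in Eq. (14) can be resolved into two wave packets with the same momentum. The arcs are therefore translated rigidly, as in the free chains of Refs. [9,11]. Let $d_\alpha(\eta)$ count the pairs $(i,i^\sharp)$ with one site on each side of $\eta$, and set

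$$
\mathcal D=\int_0^{2\pi}\frac{dk}{2\pi}\,d_\alpha(y+t\sin k).
$$

Appendices C and D prove that the evolved Gaussian state obeys

$$
S(\Phi^{[y]})=h(\tfrac14)\,\mathcal D+O(\sqrt L+\Lambda),\tag{17}
$$

$$
\ln\|\Phi^{[y]}\|_1\le C(\mathcal D+\sqrt L+\Lambda).\tag{18}
$$

## VI. ENTANGLEMENT GROWTH AFTER THE HOMOGENEOUS QUENCH

### A. Suppression of the growth rate

For the $n$-rainbow state, $\mathcal D\le n$. The pattern is cut inside at most one cell, so $\|\xi^{[z]}\|_1\le2^n$. The triangle inequality in Eq. (16), together with Eqs. (9) and (18), gives

$$
S(t)\le C(n+\sqrt L+\Lambda).
$$

Since $\sqrt L\le n+L/n$ and $L\le C(t+n)$, this proves Eq. (1) and the upper bound in Eq. (2).

### B. Exact scaling function

In this subsection the cell sizes $n_j\ge n$ are arbitrary. The function $d_\alpha$ differs by $O(N_0+1)$ from the distance to the nearest cell boundary on the fermion chain. Properties (a) and (b) and Eq. (17) then give $S(\Phi^{[y]})=S_{\rm arc}+O(\delta)$ for every term of Eq. (16), where

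$$
S_{\rm arc}(t)=\frac23\,h(\tfrac14)\int_0^{2\pi}\frac{dk}{2\pi}\ d\Big(\frac32\,t\sin k\Big).\tag{19}
$$

We must show that the sum has the same entropy as its terms. The Schmidt probabilities $p$ of a Gaussian state are products of at most $L$ factors $\nu_i$ or $1-\nu_i$ (Appendix D). Under the distribution $p$, the variable $-\ln p$ is thus a sum of independent variables $X_i\ge0$, with

$$
\mathbb E\,e^{X_i/2}=\sqrt{\nu_i}+\sqrt{1-\nu_i}\le\sqrt2 .
$$

By Bernstein's inequality [16], the Schmidt vectors with $|\ln p+S(\Phi^{[y]})|>\delta$ have total weight at most $2e^{-c\delta^2/L}=2e^{-cK^2\Lambda}$.

We delete these vectors in every term. For large $K$ this changes $\psi'$ by $O(1/L)$. Each truncated matrix has operator norm at most $e^{-S_{\rm arc}/2+C\delta}$ and trace norm at most $e^{S_{\rm arc}/2+C\delta}$. Also $\|\xi^{[z]}\|\le1$, and property (c) gives $\|\xi^{[z]}\|_1\le e^{C\delta}$. Summing the $e^{C\Lambda}$ terms and using both sides of Eq. (9), we obtain

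$$
S(t)=S_{\rm arc}(t)+O(\delta).\tag{20}
$$

For the $n$-rainbow state,

$$
d(x)=\operatorname{dist}(x,2n\mathbb Z)=\frac n2-\frac{4n}{\pi^2}\sum_{p=1,3,\dots}\frac{\cos(\pi px/n)}{p^2}.
$$

Integrating term by term proves Eqs. (3) and (4).

For $t\le2n/3$, Eq. (19) only involves the region where $d(x)=|x|$, so that

$$
S_{\rm arc}(t)=\frac2\pi\,h(\tfrac14)\,t=0.3580\ldots\times t .
$$

This reproduces the Bethe ansatz value of $\kappa_\infty$ in Ref. [11]. At $t=2n/3$ the fastest partners of quasiparticles that have already crossed the cut start to cross it too. The entropy is then $0.239\,n$, and for $t/n\to\infty$ the scaling function relaxes to the smaller value $h(\frac14)\,n/3\simeq0.187\,n$.

### C. Lower bound on the growth rate

The residual growth has a simple source. The positions of the cell centres on the fermion chain fluctuate, and fast fermions carry this information into both halves.

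Let $t\ge n^2$, so that $L\le Ct$. Let $J$ consist of the first $M=\lfloor t/(10n)\rfloor$ cells to the right of the cut. For any cell $j$, let $\zeta_j$ be the fermion length of the prefix of $b$ ending with $\beta_ju_j$. It is fixed by $\alpha$, and it is within $O(1)$ of the mirror centre of the cell. Consecutive values differ by between $n/2$ and $2n$.

We group the terms of Eq. (16) according to $Z=(\zeta_j)_{j\in J}$, writing $\psi'=\sum_Z\psi_Z$.

*Each group is small.* Given the earlier cells, $\zeta_j$ equals a fixed number plus $|f(u_j)|+O(1)$. The length $|f(u)|$ counts the complete blocks $0$, $10$, $11$ met when reading $u$ from the left. Their lengths are independent, and equal $1$ or $2$ with probability $1/2$. By the standard bound on binomial probabilities, every value of $|f(u)|$ has probability at most $C/\sqrt n$. Since $\psi_Z$ is a projection of an evolved component of $\Psi$,

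$$
\|\psi_Z\|\le\sqrt{\Pr(Z)}\le C^Mn^{-M/4}.\tag{21}
$$

*Each group has few neighbours.* Fix a power of two $w\asymp n^{1/20}$. Call $Z'$ a neighbour of $Z$ if some integer shift brings at least $9M/10$ points of $Z$ within $2w$ of points of $Z'$. A neighbour is specified by the shift, the two sets of matched indices, the offsets, and one gap for each unmatched point. The number of neighbours is therefore at most

$$
CL\,(Cw)^M(2n)^{M/10}.\tag{22}
$$

*Other groups are almost orthogonal.* If $Z'$ is not a neighbour of $Z$, Appendix E shows that

$$
\|\psi_Z^\dagger\psi_{Z'}\|+\|\psi_Z\psi_{Z'}^\dagger\|\le e^{C\Lambda-ct}.\tag{23}
$$

The Cotlar-Stein lemma [17] states that

$$
\Big\|\sum_Z\psi_Z\Big\|\le\max_Z\sum_{Z'}\max\big(\|\psi_Z^\dagger\psi_{Z'}\|,\|\psi_Z\psi^\dagger_{Z'}\|\big)^{1/2}.
$$

Inserting Eqs. (21)–(23), we find

$$
\|\psi'\|\le L\,C^Mn^{-M/10}+e^{C\Lambda-ct}.
$$

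Here $\ln L\le CM$, and $\Lambda/t\to0$ as $n\to\infty$. For $n\ge n_0$, Eq. (9) gives $S(t)\ge cM\ln n$. This completes the proof of Eq. (2).

## VII. JUNCTION WITH THE INFINITE-TEMPERATURE STATE

Half of a rainbow cell is maximally mixed. By Appendix A, the infinite-temperature state on $\mathbb B$ can thus be replaced by a single cell with $\lceil K_0(t+n)\rceil$ arcs. This changes the entropy of $\mathbb A$ by $O(1)$.

Equation (20) now applies, with $d(x)=x$ for $0\le x\le3t/2$. The momenta with $\sin k>0$ contribute $\kappa_\infty t/2$, and the others contribute $n\mathcal F(t/n)/2$. This proves Eq. (5).

At long times the slope is therefore $\kappa_\infty/2+O(\sqrt{\ln n/n})$. For large $n$, only the entropy transported from the thermal half contributes. The formula conjectured in Ref. [11] contains an equal contribution from the rainbow half, which is absent in the folded chain.

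## VIII. FINITE ANISOTROPY

Write $e^{-iH_\Delta t}=e^{-i\Delta t\sum_xS^z_xS^z_{x+1}}\,\tilde U(t)$. The first factor contains a single gate across the cut, and changes the entropy by $O(1)$. Away from the ends, the second is generated by

$$
\tilde H(s)=H_\infty+e^{i\Delta s}T+e^{-i\Delta s}T^\dagger,
$$

where $T$ collects the exchanges that create two domain walls. All terms act on four sites and are bounded uniformly in $\Delta$. By Appendix A we may keep only those within distance $r_0=O(1+t)$ of the cut.

The operator $Y(s)=\int_0^s(\tilde H-H_\infty)\,ds'$ is a sum of $O(r_0)$ local terms of norm $O(1/\Delta)$. The unitary $e^{iY}\tilde U$ is generated by

$$
e^{iY}\tilde He^{-iY}-\int_0^1d\lambda\ e^{i\lambda Y}\dot Ye^{-i\lambda Y}=H_\infty+O(r_0/\Delta),
$$

because $[Y,\tilde H]$ and $[Y,\dot Y]$ have norm $O(r_0/\Delta)$. Hence

$$
\|\tilde U(t)-e^{-iH_\infty t}\|\le C(1+t)^2/\Delta .
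$$

Both truncated evolutions produce Schmidt rank $e^{O(1+t)}$, so Eq. (8) proves Eq. (6).

It follows that Eq. (2), with adjusted constants, holds in the XXZ chain for $n^2\le t\le\sqrt{\Delta/n}$. Similarly, $S_\Delta(\tau n)/n\to\mathcal F(\tau)$ whenever $n\to\infty$ with $\Delta/n^2\to\infty$.

## IX. CONCLUSIONS

We have shown that the slow entanglement growth of the $n$-rainbow states persists in an interacting integrable chain. At infinite anisotropy and large $n$, the Yang-Yang rate describes a transient of duration $2n/3$, and the long-time rate is of order $\ln n/n$. Scattering randomizes the positions of the entangled partners, but it does so through a few collective variables per cell, which carry only $O(\ln n)$ entropy.

There is no conflict with the data of Ref. [11]. Our estimates are asymptotic in $n$, and $\ln n/n$ only varies from $0.37$ to $0.32$ between $n=3$ and $n=5$.

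Two problems remain open. We have not shown that $S(t)/t$ converges, nor computed the prefactor of $\ln n/n$. We also do not control $t\to\infty$ at fixed $\Delta$, where the scattering shifts depend on the rapidities. Reference [11] suggested that such shifts dephase the multiplets. By Eqs. (1) and (6), for large $n$ and $\Delta$ this mechanism cannot restore the pair rate in the window $Cn\le t\le c\sqrt\Delta$. If it does so later, the asymptotic rate is discontinuous at $1/\Delta=0$.

## Appendix A: Reduction to a finite chain

Consider a possibly time-dependent Hamiltonian with uniformly bounded terms on four consecutive sites. Let the initial state be a product across the cut, with any ancillas included in $\mathbb B$.

Let $W$ be the evolution operator, and $W_0$ the one obtained by deleting the terms $H_{\rm cut}$ that cross the cut. The unitary $V=W_0^\dagger W$ produces the same entropy as $W$, and it is generated by $W_0^\dagger H_{\rm cut}W_0$. By the Lieb-Robinson bound [18], adding a term at distance $r\ge r_0=C(1+t)$ changes $V$ by at most $Ce^{-r}$.

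We add the terms in order of increasing $r$. At each step the Schmidt rank is $e^{O(r)}$, so the errors in Eq. (8) are summable. Up to $O(1)$, the entropy is therefore that produced by the terms within distance $r_0$.

This last entropy depends only on the initial reduced states of the two intervals on which those terms act. Indeed, different purifications are related by isometries within $\mathbb A$ or within $\mathbb B$ that commute with the truncated $V$.

## Appendix B: Typical types and sectors

We call a quantity negligible if it is at most $e^{C\Lambda-cK^2\Lambda}$, with $c,C$ independent of $K$. For large $K$, negligible quantities are smaller than $L^{-2}$.

Draw $b$ from the distribution $|\Psi(b)|^2$. A given pair $(r_j,r_j')$ has probability at most $2^{-r_j-r_j'}$, so $\mathbb E\,2^{(r_j+r'_j)/2}\le C$. The cells are independent. Markov's inequality and Eqs. (7) and (13) give property (a), except with probability $L^{-2}$.

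Let $m(x)$ and $P(x)$ be the numbers of holes and particles in the prefix of length $x$. In a uniformly random word, a given letter completes a block $11$ with probability $\sum_{k\ge1}2^{-2k-1}=1/6$, up to a summable boundary correction. Each half cell is uniformly random, and by Eq. (11) the particle number is additive up to one unit per junction. Hence

$$
\mathbb E\,m(x)=x/2+O(\Lambda),\qquad\mathbb E\,P(x)=x/6+O(\Lambda).
$$

Each of the $L/2$ independent bits changes these quantities by at most two. By the bounded-differences inequality [16], except with negligible probability the word is *regular*, meaning that

$$
|m(x)-x/2|\le\delta,\qquad|P(x)-x/6|\le\delta\qquad\text{for all }x.
$$

By Eq. (10), a prefix of length $x$ of a regular word has fermion length $2x/3+O(\delta)$. Moreover, $\sum_{i<z}\sigma_i=z/3+O(\delta)$ for all $z$.

We keep the lists $\alpha$ that satisfy (a) and for which the conditional probability of an irregular word is at most the square root of the unconditional one. By Markov's inequality the discarded probability is $O(L^{-2})$.

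Now fix a kept term and measure $f$ and $\sigma$ at time $t$. The number $N_y$ of particles on the first $y$ sites has mean $y/4+O(N_0)$. By Eq. (D2) below, $N_y=y/4+O(\delta)$ for all $y$, except with negligible probability. The distribution of $\sigma$ does not change in time. A word in the sector $(y,z,a,a')$ satisfies

$$
y=N_y+z,\qquad|\mathbb A|=2N_y+z+\sum_{i<z}\sigma_i+a .
$$

Up to negligible weight, therefore,

$$
y=\tfrac23|\mathbb A|+O(\delta),\qquad z=\tfrac12|\mathbb A|+O(\delta).
$$

We keep only these sectors. The error remains negligible after summing over the terms of Eq. (15).

Finally, the fermion positions of the cell boundaries and centres are fixed by $\alpha$. So is the initial number of zeros in $\mathbb A$, which is a point where $\xi_\alpha$ factorizes. Every kept $\alpha$ contains a regular word, and evaluating these numbers on it gives (b) and (c).

## Appendix C: Propagation of the pairs

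Define the antisymmetric matrix $G$ by $G_{ii^\sharp}=e^{i\theta_j}$ for $i\in I_j$, with all entries between non-partners equal to zero. Let $U$ be the one-particle propagator and $G_t=UGU^T$. Let $\chi_{\mathbb A}$ and $\chi_{\mathbb B}$ project on the sites $i\le y$ and $i>y$. We prove that $X=\chi_{\mathbb A}G_t\chi_{\mathbb B}$ satisfies

$$
\|X\|_1=\mathcal D+O(\sqrt L+\Lambda),\qquad\|X\|_2^2=\mathcal D+O(\sqrt L+\Lambda).\tag{C1}
$$

### 1. Removing the ends

The singular values of $X$ depend on $U$ only through $U^\dagger\chi_{\mathbb A}U$. The Taylor series in $t$ of this operator agrees with that of the infinite line up to order $R$, the distance from $y$ to the ends. By Eq. (10), $R\ge\max(12t,cL)$ for large $K_0$. The difference has norm at most $2\sum_{k\ge R}(2t)^k/k!\le4\cdot2^{-R}$. Since $G$ has rank at most $L$, we may use the infinite line with an error $O(1)$.

### 2. Wave packets

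Fix a power of two $w$ with $4\le w\le n$. Cover each $I_j$ by smooth bumps whose widths double, starting from both ends, until they reach $w$. Normalize them so that their squares sum to one on $I_j$, and use their reflections on the mirror interval.

This gives real windows $\omega$. Each is supported on at most $w'\in\{4,8,\dots,w\}$ consecutive sites and satisfies $|\nabla^l\omega|\le Cw'^{-l}$ for $l\le2$. For each $w'<w$ there are $O(1)$ windows per cell, hence $O(1)$ per $n$ sites. For $w'=w$ there are $O(1)$ windows per $w$ sites.

For each window define $w'$ packets,

$$
\phi(i)=w'^{-1/2}\,\omega(i)\,e^{\mathrm i ki},\qquad k\in2\pi\mathbb Z/w' .
$$

Then $\|\phi\|\le1$, and $\sum_\phi\phi\phi^\dagger$ is the projector on the paired sites. Hence

$$
G=\sum_\phi\phi^\sharp\phi^T,\qquad\phi^\sharp=G\bar\phi .
$$

Reflection and complex conjugation each reverse the momentum. Up to a phase, the partner $\phi^\sharp$ is therefore the packet with the mirrored window and the *same* $k$.

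Let $\phi_t=U\phi$, let $\hat y$ be the position operator, and let $y_\phi$ be the centre of the window. We have $U^\dagger\hat yU=\hat y+t\hat v$, and $\hat v-v(k)$ acts on $\omega$ as a first-order difference operator. The bounds on $\omega$ give

$$
\big\|(\hat y-y_\phi-v(k)t)^2\phi_t\big\|\le C\varrho^2,\qquad\varrho=w'+t/w'.
$$

Let $D_\phi$ be the distance of the classical position $y_\phi+v(k)t$ from the cut. By Chebyshev's inequality, the part of $\phi_t$ on the other side of the cut has norm at most $C\varepsilon_\phi$, where $\varepsilon_\phi=\min(1,\varrho^2/D_\phi^2)$.

At fixed $w'$ and $k$, the sum of $\varepsilon_\phi$ over windows is $O(1+\varrho/n)$ for $w'<w$, and $O(1+\varrho/w)$ for $w'=w$. Summing over $k$ and $w'$, we obtain

$$
\mathcal E=\sum_\phi\varepsilon_\phi\le C\Big(w+\frac tw+\frac tn\ln w\Big).\tag{C2}
$$

### 3. Counting shared pairs

Call $\phi$ shared if its classical position is to the right of the cut and that of $\phi^\sharp$ is to the left. Let $\mathcal D'=\sum_{\rm shared}\|\phi\|^2$. From $X=\sum_\phi(\chi_{\mathbb A}\phi^\sharp_t)(\chi_{\mathbb B}\phi_t)^T$ we get

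$$
\|X\|_1\le\mathcal D'+C\mathcal E .
$$

For a shared packet, $G_t\bar\phi_t=\phi_t^\sharp$ implies $\|X\bar\phi_t\|\ge\|\phi\|-C(\varepsilon_\phi+\varepsilon_{\phi^\sharp})$. Since $\|X\|\le1$,

$$
\|X\|_1\ge\|X\|_2^2\ge\sum_\phi\|X\bar\phi_t\|^2\ge\mathcal D'-C\mathcal E .
$$

To pass from $\mathcal D'$ to $\mathcal D$, replace the window centres by the individual sites, weighted with $\omega^2$, and the sums over $k$ by integrals. This moves the classical positions by $O(\varrho)$. It thus affects only packets for which $\varepsilon_\phi+\varepsilon_{\phi^\sharp}\ge c$, so $\mathcal D'=\mathcal D+O(\mathcal E)$. The choice $w\asymp\min(n,\sqrt L)$ in Eq. (C2) proves Eq. (C1).

## Appendix D: Estimates for Gaussian states

### 1. Schmidt spectrum

Let $\Gamma=(c,c^\dagger)$ and $\gamma_{ab}=\langle\Gamma_b^\dagger\Gamma_a\rangle$. For a pure Gaussian state, $\gamma$ is a projector. Its restriction to the left of the cut has eigenvalues $\nu_i,1-\nu_i$, and the Schmidt probabilities are the products of one eigenvalue from each pair [19]. Consequently, the off-diagonal block $\gamma_{\mathbb{AB}}$ has singular values $\sqrt{\nu_i(1-\nu_i)}$, each appearing twice.

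In the evolved state (14), the normal correlation matrix is $\frac14\mathbb 1$ plus a matrix of rank $N_0$. The anomalous one is $\frac{\sqrt3}4G_t$. Up to a perturbation of rank at most $2N_0$ and norm at most one, the singular values of $\gamma_{\mathbb{AB}}$ are thus two copies of $\frac{\sqrt3}4s_i$, where $s_i\in[0,1]$ are those of $X$. Therefore

$$
\ln\|\Phi^{[y]}\|_1=\frac12\sum_i\ln\Big(1+2\sqrt{\nu_i(1-\nu_i)}\Big)\le\|X\|_1+N_0 .
$$

Together with Eq. (C1), this proves Eq. (18).

Next, define $\eta(s)=h(\nu)$, where $\nu(1-\nu)=3s^2/16$. The entropy of a mode is a bounded increasing function of its singular value. By interlacing, $S(\Phi^{[y]})=\sum_i\eta(s_i)+O(N_0)$.

The function $\eta(s)-h(\frac14)s$ is Lipschitz on $[0,1]$ and vanishes at both ends. It is therefore $O(s(1-s))$, and

$$
S(\Phi^{[y]})=h(\tfrac14)\|X\|_1+O\big(\|X\|_1-\|X\|_2^2+N_0\big).\tag{D1}
$$

Equation (17) follows from Eq. (C1).

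### 2. Concentration

Let $O=\frac12\Gamma^\dagger Q\Gamma$ be a quadratic observable in Bogoliubov form, with $\|Q\|\le1$, on at most $L$ sites. In any Gaussian state [20],

$$
\langle e^{\lambda O}\rangle^2=\det\big[1+\gamma(e^{\lambda Q}-1)\big].
$$

For $|\lambda|\le1$, the logarithm of the right side is at most $\operatorname{Tr}\gamma(e^{\lambda Q}-1)\le2\lambda\langle O\rangle+\lambda^2L$. Hence

$$
\Pr\big(|O-\langle O\rangle|\ge s\big)\le2e^{-s^2/(2L)}\qquad(0\le s\le L).\tag{D2}
$$

Suppose that two Gaussian states $\rho,\rho'$ have $\|\gamma-\gamma'\|_1\ge\epsilon L$. For $Q=\operatorname{sgn}(\gamma-\gamma')$ their means differ by at least $\epsilon L/2$. Inserting the spectral projector of $O$ at the midpoint between the means, and its complement, gives

$$
\big\|\sqrt\rho\,\sqrt{\rho'}\big\|\le Ce^{-c\epsilon^2L}.\tag{D3}
$$

## Appendix E: Almost orthogonality

Let $\mathcal M$ and $\mathcal M'$ be terms of $\psi_Z$ and $\psi_{Z'}$, where $Z'$ is not a neighbour of $Z$. We first bound $\mathcal M\mathcal M'^\dagger$.

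This product vanishes unless $f(b_{\mathbb B})$ has the same length in both terms. In that case we shift the two fermion chains so that the sites carrying $f(b_{\mathbb B})$ coincide, and let $\chi_{\mathbb B}$ project on them. Let $\rho,\rho'$ be the reduced Gaussian states on these sites. The number projectors in Eq. (12) are averages of $e^{i\vartheta N}$ times phases, so

$$
\|\mathcal M\mathcal M'^\dagger\|\le\sup_\vartheta\big\|\sqrt\rho\ e^{i\vartheta N}\sqrt{\rho'}\big\|.\tag{E1}
$$

Conjugation by $e^{i\vartheta N}$ only multiplies the pairing matrix $G_t'$ by a phase.

By assumption, more than $M/10$ centres of $\alpha$ in $J$ are farther than $2w$ from all centres of $\alpha'$ in $J$. By property (b), at most $O(\delta/n)$ of them are within $2w$ of a centre of $\alpha'$ outside $J$. Since $\delta/(nM)\to0$ as $n\to\infty$, at least $M/20$ cells of $J$ have no centre of $\alpha'$ within $2w$. These cells contain at least $Mn/20-N_0\ge ct$ paired sites.

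Use the packets of Appendix C for $\alpha$, with maximal width $w\asymp n^{1/20}$. For a packet in one of these cells,

$$
\langle\phi^\sharp,G\bar\phi\rangle=\|\phi\|^2,\qquad\langle\phi^\sharp,G'\bar\phi\rangle=0 .
$$

The second identity holds because $G'$ only connects sites whose midpoint is a mirror centre of $\alpha'$.

Select from these cells the packets with $v(k)\ge1/2$. They carry at least a quarter of the total weight. They and their partners start within $t/4$ of the cut, so their classical positions at time $t$ lie to its right. By the Taylor estimate of Appendix C, they evolve as on the infinite line in both chains, up to exponentially small errors.

The matrix $\sum_{\rm selected}\phi_t^\sharp\phi_t^T$ has norm at most one. Testing against it gives, for every phase $\vartheta$,

$$
\big\|\chi_{\mathbb B}(G_t-e^{i\vartheta}G_t')\chi_{\mathbb B}\big\|_1\ge\sum_{\rm selected}\|\phi\|^2-C(\mathcal E+1)\ge ct .
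$$

In the last step we used $\mathcal E/t\to0$ as $n\to\infty$, which follows from Eq. (C2). The matrix on the left is proportional to a block of $\gamma-\gamma'$. Since $L\le Ct$, Eqs. (D3) and (E1) give $\|\mathcal M\mathcal M'^\dagger\|\le Ce^{-ct}$.

The same argument on $\mathbb A$, with $v(k)\le-1/2$, bounds $\mathcal M^\dagger\mathcal M'$. Summing over the $e^{C\Lambda}$ pairs of terms proves Eq. (23).
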